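\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eo}{\mathrm{e}_0}
\newcommand{\cat}{\mathrm{cat}_0}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Multiplicities and Gaps for the Toomer Invariant]
{Multiplicities and Gaps for the Rational Toomer Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the minimal model of a space has a homogeneous-length differential and finite Toomer invariant $e$. We prove that its cohomology is either a truncated polynomial algebra on one generator, or has dimension at least two in each word length $1,\dots,e-1$. This proves a conjecture of Lupton, without the ellipticity hypothesis of that conjecture. We also show that, without homogeneity, an elliptic space can have arbitrarily many, arbitrarily long gaps among the Toomer invariants of its cohomology classes. This answers the elliptic case of a question of F\'elix.
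\end{abstract}

\maketitle

\section{Introduction}

Word length in the minimal model of a space $X$ filters $H^*(X;\Q)$. The filtration degree of a class is its \emph{(rational) Toomer invariant}, and the supremum of these integers is denoted by $\eo(X)$. It is a lower bound for the rational category $\cat(X)$ \cite{FH82}, and the two agree for Poincar\'e duality spaces \cite{FHL98}, in particular for elliptic spaces. This paper is about which integers between $0$ and $\eo(X)$ occur as the Toomer invariant of a class, and how often. An integer in this range that does not occur is called an \emph{$\eo$-gap}.

The main theorem of Lupton's paper \cite[Th.~2.2]{Lup02} concerns elliptic spaces whose minimal model has a differential of homogeneous length $l$. It computes $e=\eo(X)$ and shows that there are no $\eo$-gaps. Lupton conjectured that each of $1,\dots,e-1$ occurs with multiplicity at least two, unless the cohomology is a truncated polynomial algebra on one generator \cite[Conj.~3.4]{Lup02}. Following F\'elix, he also asked whether a general elliptic space can have $\eo$-gaps \cite[Question~3.7]{Lup02}.

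We settle both problems. Theorem~\ref{thm:two} proves the conjecture for every $l$, and needs only $\eo(X)<\infty$ in place of ellipticity. Corollary~\ref{cor:dim} deduces that $\dim H^*(X;\Q)\geq 2\,\eo(X)$, with the same exception, and lists all cases of equality for $l\geq3$. Our second result, Theorem~\ref{thm:gaps}, shows that the other hypothesis, homogeneity, cannot be dropped. There are elliptic spaces with only seven-dimensional rational homotopy and any given number of consecutive $\eo$-gaps. With more generators, there can be any number of separate runs of gaps (Corollary~\ref{cor:gaps}). A final section contains examples and comments.

\smallskip

\textsc{Earlier Work and Credits:} Lupton proved his conjecture when some generator of odd degree is a cocycle \cite[Th.~2.5]{Lup02}, and we borrow his Wang sequence argument for one step of Theorem~\ref{thm:two}. The elliptic case with $l=2$ is the main result of Rami's preprint \cite{Ram19}, which uses the Gysin sequence. We treat $l=2$ by a different route, through the absence of zero divisors in certain enveloping algebras. That fact is due to Aubry and Lemaire \cite{AL85}; we include a proof of the case we need. Kahl and Vandembroucq \cite{KV02} showed that the initial term of the Milnor--Moore spectral sequence has no gaps, which excludes $\eo$-gaps for $l=2$ without ellipticity. They also constructed finite complexes with $\eo$-gaps, but these are not elliptic. In \cite{Ram15} the absence of $\eo$-gaps is stated for models in which the lowest-length part of the differential is itself elliptic. We do not use that statement, and our examples lie outside its scope (Remark~\ref{rem:why}).

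\smallskip

Our notation follows \cite{Lup02}, and \cite{FHT01} is our reference for rational homotopy theory. A \emph{minimal algebra} $\Lambda V$ is a free graded commutative algebra over $\Q$, with $V=V^{\geq2}$ of finite type, equipped with a differential satisfying $d(V)\subseteq\Lambda^{\geq2}V$. These are exactly the minimal models of simply connected spaces of finite rational type. If a basis $v_1,v_2,\dots$ of $V$ is listed in non-decreasing degree, then $dv_i\in\Lambda(v_1,\dots,v_{i-1})$. We write $|v|$ for the degree of $v$.

For a non-zero class $\alpha\in H^*(\Lambda V)$, the Toomer invariant $\eo(\alpha)$ is the largest $k$ such that $\alpha$ has a representative in $\Lambda^{\geq k}V$. Equivalently, it is the least $k$ such that $\alpha$ has non-zero image in $H^*(\Lambda V/\Lambda^{>k}V)$. If $\alpha\beta\neq0$, then $\eo(\alpha\beta)\geq\eo(\alpha)+\eo(\beta)$. We set $\eo(\Lambda V)=\sup_\alpha\eo(\alpha)$.

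The algebra is \emph{elliptic} if $V$ and $H^*(\Lambda V)$ are finite-dimensional. By \cite{Hal77}, its cohomology then satisfies Poincar\'e duality, with fundamental class in degree
\begin{equation}\label{eq:fd}
\sum_{|v_i|\text{ odd}}|v_i|\ -\sum_{|v_i|\text{ even}}(|v_i|-1).
\end{equation}
This integer is the \emph{formal dimension}.

\section{Main Results}

The differential of $\Lambda V$ has \emph{homogeneous length} $l$ if $d(V)\subseteq\Lambda^lV$. Word length then gives a second grading $H^*(\Lambda V)=\bigoplus_k H^*_k(\Lambda V)$. We call $k$ the \emph{lower degree} and the usual degree the \emph{upper degree}. The integer $k$ is the Toomer invariant of some class exactly when $H^*_k(\Lambda V)\neq0$. There are no non-zero coboundaries of length less than $l$. If $\Lambda V$ is also elliptic, then \cite[Th.~2.2(A)]{Lup02} states that
\begin{equation}\label{eq:lupton}
\cat(\Lambda V)=\eo(\Lambda V)=\dim V^{\mathrm{odd}}+(l-2)\dim V^{\mathrm{even}}.
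\end{equation}

Call a graded subspace $U\subseteq V$ \emph{admissible} if the ideal $I_U$ that it generates is stable under $d$. Then $\Lambda V/I_U=\Lambda(V/U)$ is again a minimal algebra. Our first lemma shows that a one-dimensional $H^*_k$ forces a class of $H^*_{k+1}$ to survive in very small quotients.

\begin{lemma}\label{lem:detect}
Let $\Lambda V$ have a differential of homogeneous length $l\geq3$, and let $k\geq0$. Suppose that $H^*_{>k}(\Lambda V)\neq0$, and let $n$ be the least upper degree in which it is non-zero.
\begin{enumerate}
\item[(a)] We have $H^i_k(\Lambda V)\neq0$ for some $i<n$.
\item[(b)] Suppose that $\dim H^*_k(\Lambda V)=1$. Then there is a non-zero linear form $f\colon V\to\Q$, supported in a single degree, such that
$$H^n_{k+1}(\Lambda V)\longrightarrow H^n_{k+1}\big(\Lambda(V/U)\big)$$
is non-zero for every admissible $U\subseteq\ker f$.
\end{enumerate}
\end{lemma}

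\begin{proof}
Write $A=\Lambda V$ and let $U$ be admissible. Consider the bar construction
$$B_U=B(\Q,A,I_U)=\bigoplus_{s\geq0}(A^+)^{\otimes s}\otimes I_U.$$
An element $[a_1|\cdots|a_s]b$ has upper degree $\sum|a_i|+|b|-s\geq2$. If its entries have total word length $p$, give it lower degree $p-s(l-1)$. Both the internal and the bar part of the differential raise upper degree by $1$ and lower degree by $l-1$. Since $A^1=0$, the complex $B_U$ is finite-dimensional in each upper degree.

We claim that
\begin{equation}\label{eq:tor}
H^*_j(B_U)=0\ \text{ for } j\geq2,\qquad H^*_1(B_U)\cong U,
\end{equation}
naturally with respect to inclusions of admissible subspaces. There is a natural surjective chain map $\rho\colon B_U\to I_U/A^+I_U=U$ that vanishes for $s\geq1$, where $U$ has zero differential and lower degree $1$. Filter $B_U$ by total word length. The homology of the associated graded complex is $\Tor^A(\Q,I_U)$, computed with the differential of $A$ ignored. Its part with $s=0$ is $U$. By the Koszul resolution,
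$$\Tor^A_s(\Q,I_U)\cong\Tor^A_{s+1}(\Q,A/I_U)\cong\Tor^{\Lambda U}_{s+1}(\Q,\Q)$$
is concentrated in word length $s+1$, hence in lower degree $1-s(l-2)$. This is at most $0$ when $s\geq1$. So $\ker\rho$ has no cohomology in positive lower degrees, and \eqref{eq:tor} follows from the long exact sequence of $\rho$.

The two-sided bar construction $B(A,A,I_U)=A\otimes B_U$ maps to $I_U$ by a quasi-isomorphism that preserves both degrees. Filter it by the upper degree of the left-hand factor $A$. The term of the differential that multiplies $a_1$ into this factor raises filtration by at least $2$. We therefore obtain a first quadrant spectral sequence, natural in $U$,
$$E_2=H^*(A)\otimes H^*(B_U)\ \Longrightarrow\ H^*(I_U),$$
whose differentials all raise lower degree by $l-1$.

In total upper degrees $n$ and $n+1$, only $H^{\leq n-1}(A)$ contributes to $E_2$, and this lies in lower degrees at most $k$. By \eqref{eq:tor}, in these two total degrees $E_2$ vanishes in lower degrees above $k+1$. Its part of upper degree $n$ and lower degree $k+1$ is
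\begin{equation}\label{eq:corner}
\bigoplus_{q\geq2}H^{n-q}_k(A)\otimes U^q,
\end{equation}
and this consists of permanent cycles. Take $U=V$, so that $I_U=A^+$. We find that $H^n_{k+1}(A)=H^n_{>k}(A)\neq0$, and hence that \eqref{eq:corner} is non-zero for $U=V$. This proves (a).

Now let $H^*_k(A)$ be spanned by $\omega$, and put $q=n-|\omega|$. Then \eqref{eq:corner} is $\omega\otimes U^q$ and lies in a single filtration degree. So the spectral sequence gives surjections
$$\pi_U\colon U^q\longrightarrow H^n_{k+1}(I_U),$$
compatible with the inclusions $U\subseteq V$ and $I_U\subseteq A^+$. Choose a non-zero linear form $\phi$ on $H^n_{k+1}(A^+)=H^n_{k+1}(A)$. Let $f$ be $\phi\circ\pi_V$ on $V^q$ and zero in other degrees. If $U\subseteq\ker f$, then $\phi$ vanishes on the image of $H^n_{k+1}(I_U)$. That image is the kernel of the map in (b), which is therefore non-zero.
\end{proof}

For $l=2$ we use the following instead; compare \cite{AL85}.

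\begin{lemma}\label{lem:domain}
Let $L=L_{\geq1}$ be a graded Lie algebra of finite type such that $\Q$ has a free $UL$-resolution of finite length. Then a product of two non-zero homogeneous elements of $UL$ is non-zero.
\end{lemma}

\begin{proof}
Extend scalars to $\C$. Suppose that $z\neq0$ is homogeneous of odd degree and $[z,z]=0$. By the Poincar\'e--Birkhoff--Witt theorem, $UL$ is free over the exterior algebra on $z$. Then $\C$ has a free resolution of finite length over this exterior algebra, which is false. Looking at top components, we see that $[z,z]\neq0$ for every non-zero $z\in L_{\mathrm{odd}}$.

Filter $UL$ increasingly, giving $L_{\mathrm{odd}}$ filtration $1$ and $L_{\mathrm{even}}$ filtration $2$. The associated graded algebra is $UL'$, where $L'$ has the same bracket on pairs of odd elements and $L'_{\mathrm{even}}$ is central. It suffices to prove the assertion for $UL'$. Any two of its elements lie in $R=U(O\oplus E)$, for some finite-dimensional graded subspaces $O\subseteq L'_{\mathrm{odd}}$ and $E\subseteq L'_{\mathrm{even}}$ with $[O,O]\subseteq E$.

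The cochain algebra of $O\oplus E$ is the Koszul complex on the components of the quadratic map $z\mapsto[z,z]$ on $O$. These have no common zero except $0$, so $\Ext_R(\C,\C)$ is finite-dimensional. Also, $R$ is free of finite rank over the central polynomial algebra $S=UE$, so it is Noetherian. Thus every finitely generated graded $R$-module has a finite resolution by free modules of finite rank, and its rank over $S$ is a multiple of that of $R$.

Let $b\neq0$ be homogeneous. The module $Rb\subseteq R$ has positive $S$-rank, hence the same $S$-rank as $R$. The kernel of $R\to Rb$ is then torsion-free of rank zero over $S$, so it vanishes.
\end{proof}

\begin{theorem}\label{thm:two}
Let $\Lambda V$ be a minimal algebra, not necessarily elliptic, with a differential of homogeneous length $l\geq2$. Suppose that $e=\eo(\Lambda V)$ is finite. Then either
$$\dim H^*_k(\Lambda V)\geq2\qquad\text{for each } k=1,\dots,e-1,$$
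or $H^*(\Lambda V)\cong\Q[x]/(x^l)$ with $|x|$ even.
\end{theorem}

\begin{proof}
Fix $k$ with $1\leq k\leq e-1$, and suppose that $\dim H^*_k(\Lambda V)\leq1$.

\smallskip

\textbf{Case I. $l=2$:} Here $\Lambda V$ is the cochain algebra of a graded Lie algebra $L=L_{\geq1}$, and $H^*_j(\Lambda V)\cong\Ext^j_{UL}(\Q,\Q)$. In the minimal free resolution $F_*$ of $\Q$ over $UL$, therefore, $F_j\neq0$ exactly for $0\leq j\leq e$, and $F_k$ has rank one. By minimality, both maps in
$$F_{k+1}\longrightarrow F_k\longrightarrow F_{k-1}$$
are non-zero. Their composite is zero and the middle term has rank one, so a non-zero matrix entry of the first and one of the second have product zero. This contradicts Lemma~\ref{lem:domain}.

\smallskip

\textbf{Case II. $l\geq3$:} By Lemma~\ref{lem:detect}(a), $\dim H^*_k(\Lambda V)=1$. Let $f$ be the form given by Lemma~\ref{lem:detect}(b), supported in degree $q$.

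If $q$ is odd, then $U=\ker f$ is admissible, because $I_U\supseteq\Lambda^{\geq2}V$. But $\Lambda(V/U)$ is zero in length $k+1$, contrary to the lemma. So $q$ is even.

Let $x$ be a variable of degree $q$, and define a map of algebras $\varepsilon\colon\Lambda V\to\Q[x]$ by $\varepsilon(v)=f(v)x$. Write $\varepsilon(dv)=g(v)x^l$, so that $g$ is a linear form supported in degree $lq-1$. If $g=0$, then $\varepsilon$ is a chain map to $(\Q[x],0)$ and $\ker f$ is admissible. The lemma then gives a class in $H^*_{k+1}(\Lambda V)$ that maps to $x^{k+1}$. All its powers are non-zero, which contradicts $e<\infty$. So $g\neq0$.

Give $\Lambda(x,y)$ the differential $dx=0$, $dy=x^l$, and define a surjection of algebras
$$\psi\colon\Lambda V\to\Lambda(x,y),\qquad \psi(v)=f(v)x+g(v)y.$$
We check that it is a chain map. For $v\in V$ we have $d\psi(v)=g(v)x^l$, and $\psi(dv)=g(v)x^l+h(v)x^{l-1}y$ for some scalar $h(v)$. Let $\pi\colon\Lambda(x,y)\to\Q[x]$ be the algebra map that sets $y=0$. Then $\pi\psi d$ and $\pi d\psi$ are $\varepsilon$-derivations that agree on $V$, so they are equal. Evaluating them on $dv$ gives $0=h(v)x^{2l-1}$. Hence $h=0$, as required.

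The kernel of $\psi$ is $I_U$ for $U=\ker f\cap\ker g$. By the lemma, $\psi$ is non-zero on $H^*_{k+1}(\Lambda V)$. Since $H^*(\Lambda(x,y))=\Q[x]/(x^l)$, we conclude that
$$k\leq l-2.$$
In particular, there are no coboundaries of length $k$, and the cocycles of length $k$ form a one-dimensional space. To finish, list a basis $v_1,v_2,\dots$ of $V$ in non-decreasing degree.

Suppose that $|v_1|$ is odd. Then $\psi(v_1)$ is a cocycle and a multiple of $y$, so it is zero. Thus $\psi$ factors through $(\Lambda W,\bar d)=\Lambda V/(v_1)$, and $H^*_{k+1}(\Lambda W)\neq0$. Apply Lemma~\ref{lem:detect}(a) to $\Lambda W$, with $k-1$ and with $k$. It gives non-zero $\bar d$-cocycles $\eta$ of length $k-1$ and $\beta$ of length $k$, with $H^{\leq|\beta|}_{>k}(\Lambda W)=0$. In $\Lambda V$ we have $d\beta=v_1\tau$, where $\tau\in\Lambda W$ is a $\bar d$-cocycle of length $k+l-2>k$ and of degree less than $|\beta|$. So $\tau=\bar d\beta'$ for some $\beta'$ of length $k-1$. Now $\beta+v_1\beta'$ and $v_1\eta$ are independent cocycles of length $k$, a contradiction.

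So $|v_1|$ is even. Every cocycle $v\in V$ is a multiple of $v_1$, since otherwise $v_1^k$ and $v_1^{k-1}v$ would be independent. As $e<\infty$, the generator $v_2$ exists, and after scaling $dv_2=v_1^l$. The cocycles of length $l$ in $\Lambda(v_1,v_2)$ are the multiples of $v_1^l$. If $v_3$ existed, then $v_3-cv_2$ would be a cocycle for some scalar $c$. Hence $\Lambda V=\Lambda(v_1,v_2)$, whose cohomology is $\Q[v_1]/(v_1^l)$.
\end{proof}

Lupton also asked when the resulting bound on the total dimension is attained \cite[\S3]{Lup02}. For $l\geq3$ we can give the complete list.

\begin{corollary}\label{cor:dim}
Let $\Lambda V$ be as in Theorem~\ref{thm:two}, with $V\neq0$ and $H^*(\Lambda V)\not\cong\Q[x]/(x^l)$. Then $\dim H^*(\Lambda V)\geq2e$. In particular, if $\Lambda V$ is elliptic, then
$$\dim H^*(\Lambda V)\geq2\,\cat(\Lambda V)=2\dim V^{\mathrm{odd}}+2(l-2)\dim V^{\mathrm{even}}.$$
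For $l\geq3$, we have $\dim H^*(\Lambda V)=2e$ exactly when $\Lambda V$ is one of
$$\Lambda(u),\qquad\Lambda(u,u'),\qquad\Lambda(u)\otimes\Lambda(x,y;\,dy=x^l),$$
where $u$ and $u'$ are cocycles of odd degree.
\end{corollary}

\begin{proof}
The inequalities follow from the theorem and \eqref{eq:lupton}. The three algebras listed have $e=1$, $2$ and $l$, and they give equality.

Conversely, suppose that $l\geq3$ and equality holds. Then $\dim H^*_e=1$, and $\dim H^*_k=2$ for $0<k<e$. Put $Z=H^*_1=V\cap\ker d$, so that $\dim Z\leq2$ and $\Lambda^2Z$ embeds in $H^*_2$. If $Z$ lies in odd degrees, then $\Lambda^lZ=0$. A generator of least degree outside $Z$ would then be a cocycle, so $V=Z$.

Otherwise $Z$ contains an element $x\neq0$ of even degree. Then $e\geq2$ and $\dim Z=2$. As $\dim\Lambda^2Z\leq2$, we have $Z=\langle x,u\rangle$ with $|u|$ odd. No generator $v$ has $dv=x^{l-1}u$, since $x^2$, $xu$ and $uv$ would be independent in $H^*_2$. Complete $x,u$ to a basis, listing the remaining generators in non-decreasing degree. There is at least one, because $e<\infty$, and the first can be scaled to satisfy $dy=x^l$. The cocycles of length $l$ in $\Lambda(x,u,y)$ are spanned by $x^l$ and $x^{l-1}u$. So a further generator would differ from a multiple of $y$ by a cocycle, contradicting $\dim Z=2$.
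\end{proof}

We turn to differentials that are not homogeneous. Fix integers $r,m\geq2$ and put
$$N=rm(m+1),\qquad e=N+m(r+1),\qquad \Delta=r(m-1)-1.$$
Note that $N\geq3rm$ and $e-\Delta=N+m+r+1$. Let $K=\Lambda(x,t,y_0,\dots,y_m)$, where
$$|x|=2,\qquad|t|=2r+4,\qquad|y_i|=r(m-i)|x|+ri|t|+1.$$
Write $K_j$ for the span of the monomials with exactly $j$ factors $y_i$. Define derivations $\partial$ and $\theta$ of $K$, of degrees $-1$ and $-4$, by
\begin{align*}
\partial x&=0,&\partial t&=0,&\partial y_i&=x^{r(m-i)}t^{ri},\\
\theta x&=0,&\theta t&=x^r,&\theta y_i&=ri\,t^{r-1}y_{i-1},
\end{align*}
where $\theta y_0=0$. One checks on generators that $\partial^2=0$ and $\partial\theta=\theta\partial$.

Adjoin a generator $u$ of degree $3$. The derivation $D=\partial+u\theta$ of $\Lambda(u)\otimes K$, with $Du=0$, has degree $-1$. It is given by
$$D(p+uq)=\partial p+u(\theta p-\partial q),\qquad p,q\in K,$$
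so $D^2=0$. Finally, adjoin $w$ of degree $N|t|-1$, and define
$$A_{r,m}=\Lambda(u,x,t,y_0,\dots,y_m,w)$$
with differential
\begin{equation}\label{eq:def}
d=xD\ \text{ on }\Lambda(u)\otimes K,\qquad dw=D(t^{N-rm}y_m).
\end{equation}
Since $Dx=0$ and $D^2=0$, this is a minimal algebra. Modulo $u$ we have $dw\equiv t^N$.

We shall need the following elements of $K$:
$$\sigma=\partial(y_0y_1\cdots y_m),\qquad
\gamma_a=\sum_{j=0}^a(-1)^j\binom aj x^{rj}t^{r(a-j)}y_j\quad(0\leq a\leq m).$$
They have lengths $m(r+1)$ and $ra+1$ respectively.

\begin{lemma}\label{lem:K}
The algebra $K$ has the following properties.
\begin{enumerate}
\item[(a)] Every $\partial$-cycle of length greater than $2rm+m-3$ is a $\partial$-boundary.
\item[(b)] The $\partial$-cycles in $K_m$ are the elements of $\Q[x,t]\,\sigma$. There are no non-zero $\partial$-cycles in $K_{m+1}$ or in $\Lambda^+(y_0,\dots,y_m)$.
\item[(c)] We have $\theta\gamma_a=0$ for all $a$, and $\partial\gamma_a=0$ for $a\geq1$.
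\item[(d)] In every monomial of an element of $\ker\theta$, the exponent of $t$ is a multiple of $r$ and is at most $N/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The complex $(K,\partial)$ is the Koszul complex of a sequence in $\Q[x,t]$ that includes $x^{rm}$ and $t^{rm}$. So its homology is finite-dimensional. Regraded by $|x|=|t|=2$ and $|y_i|=2rm-1$, it is an elliptic minimal algebra with a differential of homogeneous length $rm$. By \eqref{eq:lupton}, its Toomer invariant is $(m+1)+2(rm-2)$.

(b) The Koszul complex is exact over $\Q(x,t)$, so a cycle in $K_m$ is $h\sigma$ for a rational function $h$. Both $hx^{rm}$ and $ht^{rm}$ are polynomials, hence so is $h$. The assertion about $K_{m+1}$ holds because $\sigma\neq0$. The last one holds because the monomials $\partial y_i$ are linearly independent over $\Q$.

(c) The first identity follows from $\binom aj(a-j)=\binom a{j+1}(j+1)$. For the second, $\partial\gamma_a=x^{rm}t^{ra}\sum_j(-1)^j\binom aj$.

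(d) The element $\gamma_a$ is $\pm x^{ra}y_a$ plus terms in $y_0,\dots,y_{a-1}$. Hence
$$K[x^{-1}]=\Q[x^{\pm1},t]\otimes\Lambda(\gamma_0,\dots,\gamma_m).$$
By (c), in these coordinates $\theta$ is $x^r$ times differentiation with respect to $t$. Its kernel is $\Q[x^{\pm1}]\otimes\Lambda(\gamma_0,\dots,\gamma_m)$. The exponents of $t$ in $\gamma_a$ are multiples of $r$ not exceeding $ra$, and $\sum_a ra=N/2$.
\end{proof}

\begin{theorem}\label{thm:gaps}
The minimal algebra $A=A_{r,m}$ is elliptic, and the following hold.
\begin{enumerate}
\item[(A)] $\cat(A)=\eo(A)=e$.
\item[(B)] If $1\leq i\leq\Delta$ and some class has Toomer invariant $e-i$, then $i=ra+j$ for integers $a\geq1$ and $1\leq j\leq m$.
\item[(C)] For each $a=1,\dots,m$, some class has Toomer invariant $e-ra-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1. The fundamental class:} The quotient $(F,\bar d)=A/(u)$ is the Koszul complex over $\Q[x,t]$ of the elements $x\,\partial y_i$ and $t^N$. These include $x^{rm+1}$, so $F$ is elliptic. The Wang sequence, which is the long exact sequence of $0\to uF\to A\to F\to0$, shows that $A$ is elliptic.

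By \eqref{eq:fd}, the degree of the cocycle $t^{N-1}\sigma$ is the formal dimension of $F$. If this cocycle were exact, there would be $p\in K_{m+1}$ and $q\in K_m$ with
$$t^{N-1}\sigma=\bar d(p+wq)=x\,\partial p+t^Nq-xw\,\partial q.$$
Then $\partial q=0$, and Lemma~\ref{lem:K}(b) would put $t^{N-1}$ in the ideal $(x,t^N)$. So $t^{N-1}\sigma$ represents a fundamental class of $F$. By the Wang sequence,
$$\mu=u\,t^{N-1}\sigma$$
represents a fundamental class of $A$. It has length $e$.

\smallskip

\textbf{Step 2. Weights:} Give each of $x,t,y_0,\dots,y_m$ weight $1$, give $u$ weight $\Delta+1$, and give $w$ weight $N-rm$. Then $D$ raises weight by $rm-1$ and $d$ raises it by $rm$. So $H^*(A)$ is graded by weight. The weight of a monomial is at least its length, and $\mu$ has weight $e+\Delta$. By Poincar\'e duality, a non-zero class of weight $e+\Delta-i$ has non-zero product with some class of weight $i$. In particular, $H^*(A)$ vanishes in weights above $e+\Delta$.

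We claim the following:
\begin{enumerate}
\item[$(*)$] If $c\in\Lambda(u)\otimes K$ is a $d$-cocycle, homogeneous of weight at least $e-\Delta-1$, then $xc$ is $d$-exact.
\end{enumerate}
Indeed, $Dc=0$ because $x$ is not a zero divisor. Write $c=p+uq$ with $p,q\in K$. Both $p$ and $q$ have length at least $e-2\Delta-2\geq2rm+m+2r$. By Lemma~\ref{lem:K}(a), $p=\partial p'$ with $p'$ homogeneous in length. Then $c-Dp'=u(q-\theta p')$, and $q-\theta p'$ is a $\partial$-cycle satisfying the same bound on its length. So it too is a $\partial$-boundary. Hence $c=Dc'$ for some $c'$, and $xc=dc'$.

\smallskip

\textbf{Step 3. Long cocycles:} Let $c$ be a cocycle that is homogeneous in weight and not exact, and whose monomials all have length at least $e-\Delta$. Write its weight as $e+\Delta-i$, with $i\geq0$. We show that the shortest monomials of $c$ have length exactly $e-i$, and that either $i=0$ or $i$ has the form given in (B).

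A monomial of $c$ involving $w$ would have weight at least
$$(e-\Delta)+(N-rm-1)\geq e-\Delta+2rm-1>e+\Delta.$$
So $c=p+uq$ with $p,q\in K$. Suppose that $q=0$. Then $\theta p=0$. By Lemma~\ref{lem:K}(d), a monomial of $p$ not divisible by $x$ has length at most $N/2+m+1<e-\Delta$. So there is no such monomial, and $c$ is $x$ times a cocycle of weight at least $e-\Delta-1$. By $(*)$ it is exact, a contradiction.

Thus $q\neq0$. The monomials of $uq$ have length $e-i$, and those of $p$ have length $e+\Delta-i$. So the shortest length in $c$ is $e-i$, and $i\leq\Delta$.

By duality there is a cocycle $\gamma$ of weight $i$ with $[\gamma c]\neq0$. Both $u$ and $w$ have weight greater than $\Delta$. Therefore $\gamma$ lies in $K$, has length $i$, and satisfies $\partial\gamma=\theta\gamma=0$. Its components in the spaces $K_j$ satisfy the same equations, so we may assume that $\gamma\in K_j$ for a single $j$. By $(*)$, $xc$ is exact, so $\gamma$ is not divisible by $x$. Applying Lemma~\ref{lem:K}(d) to a monomial of $\gamma$ that does not involve $x$, we obtain $i=ra+j$ with $a\geq0$.

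Suppose that $i>0$. Then $j\neq0$, because $K_0\cap\ker\theta=\Q[x]$. By Lemma~\ref{lem:K}(b), $j\neq m+1$. The same lemma gives $a\neq0$, since otherwise $\gamma\in\Lambda^+(y_0,\dots,y_m)$. So $i$ has the required form.

\smallskip

\textbf{Step 4. Parts (A) and (B):} Let $\alpha\neq0$ be a class with $\eo(\alpha)=k\geq e-\Delta$. Choose a representative whose monomials have length at least $k$, and discard those of its weight components that are exact. What remains still represents $\alpha$, so it contains a monomial of length exactly $k$. Apply Step 3 to the weight component containing this monomial. We find $k=e-i$, where $i=0$ or $i$ has the form given in (B). This proves (B) and shows that $\eo(A)\leq e$. Since $\mu$ has length $e$, we have $\eo(A)=e$. This equals $\cat(A)$ by \cite{FHL98}.

\smallskip

\textbf{Step 5. Part (C):} The elements $s_j=t^ry_{j-1}-x^ry_j$, for $2\leq j\leq m$, are $\partial$-cycles. So, for $1\leq a\leq m$,
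$$\beta_a=u\,t^{N-1-r(a-1)}s_2\cdots s_m$$
is a $d$-cocycle of length $e-ra-1$. By Lemma~\ref{lem:K}(c), $\gamma_a$ is a $d$-cocycle of length $ra+1$. By Lemma~\ref{lem:K}(b), $\gamma_as_2\cdots s_m=h\sigma$ for some $h\in\Q[x,t]$. Setting $x=0$ shows that $h\equiv\pm t^{r(a-1)}$ modulo $x$. For any $h'\in\Q[x,t]$ we have $uxh'\sigma=-d(uh'y_0\cdots y_m)$. Therefore $[\gamma_a][\beta_a]=\pm[\mu]$, and
$$e-ra-1\leq\eo([\beta_a])\leq e-\eo([\gamma_a])\leq e-ra-1.$$
This proves (C).
\end{proof}

\begin{corollary}\label{cor:gaps}
Let $g$ and $h$ be positive integers.
\begin{enumerate}
\item[(a)] There is an elliptic space $X$ with $\dim\big(\pi_*(X)\otimes\Q\big)=7$ for which each of $\eo(X)-g,\dots,\eo(X)-1$ is an $\eo$-gap. It can be chosen to be a closed, simply connected smooth manifold.
\item[(b)] There is an elliptic space with $h$ runs of $g$ consecutive $\eo$-gaps, any two runs being separated by the Toomer invariant of some class.
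\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take $m=2$ and $r=g+1$. Then $\Delta=g<r$, so no $i$ satisfies the conclusion of Theorem~\ref{thm:gaps}(B). There are five odd and two even generators, so the formal dimension is odd by \eqref{eq:fd}. A simply connected minimal algebra whose cohomology satisfies Poincar\'e duality in a dimension not divisible by four is the model of a closed, simply connected smooth manifold \cite[Th.~13.2]{Sul77}.

For (b), take $m=h+1$ and $r=g+m+1$. For each $a=0,\dots,m-2$, consider the $g$ integers $i$ with $ra+m+1\leq i\leq ra+r-1$. They are at most $\Delta$, so by part (B) of the theorem each $e-i$ is an $\eo$-gap. Part (C) supplies the separating values.
\end{proof}

\begin{remark}\label{rem:why}
Most of the length of $\mu$ comes from the generator $t$. If $t$ were a cocycle, we could expect to reach Toomer invariant $e-1$ by removing one factor $t$ from $\mu$. The term $dt=ux^{r+1}$ prevents this, and the common factor $x$ in \eqref{eq:def} makes $[x]$ annihilate every class of large Toomer invariant. Note also that the lowest-length part of $d$ has length $r+2$ and takes values in the ideal $(u)$. No power of $x$ is a coboundary for that part, so it is not elliptic.
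\end{remark}

\section{Examples and Comments}

\begin{example}
The smallest member of our family is $A_{2,2}$. Its generators $x$, $u$, $t$, $y_0$, $y_1$, $y_2$, $w$ have degrees $2$, $3$, $8$, $9$, $21$, $33$, $95$. The differential is given by $dx=du=0$ and
\begin{align*}
dt&=ux^3,& dy_0&=x^5,\\
dy_1&=x^3t^2+2uxty_0,& dy_2&=xt^4+4uxty_1,\\
dw&=t^{12}+8ux^2t^7y_2+4ut^9y_1.
\end{align*}
It is the model of an elliptic manifold of dimension $153$ and rational category $18$ that has no class of Toomer invariant $17$.
\end{example}

In particular, Theorem~\ref{thm:two} does not extend to all elliptic spaces, a possibility raised at the end of \cite{Lup02}. The inequality of Corollary~\ref{cor:dim} fails in that generality for a simpler reason.

\begin{example}
The cohomology of $\C P^4\mathbin{\#}\mathbb{H}P^2$ is the complete intersection $\Q[x,y]/(xy,x^4-y^2)$. This space is elliptic and has rational category $4$, but its cohomology has dimension $6$.
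\end{example}

The next two examples concern the remaining hypotheses of our first two results.

\begin{example}
Theorem~\ref{thm:two} needs $e<\infty$. The minimal model of $\C P^\infty\vee S^3$ has a differential of homogeneous length $2$. Its cohomology requires two generators, yet $H^*_k$ is one-dimensional for every $k\geq2$.
\end{example}

\begin{example}
The list in Corollary~\ref{cor:dim} is not complete for $l=2$. Take generators $u_1,\dots,u_4$ of degrees $3,3,5,7$, with $du_1=du_2=0$, $du_3=u_1u_2$ and $du_4=u_1u_3$. The spaces $H^*_k$ have dimensions $1,2,2,2,1$. Another example of equality is \cite[Ex.~3.6]{Lup02}.
\end{example}

We have not determined the least category, or the least number of generators, for which an elliptic space can have an $\eo$-gap. Our construction also depends on having an even generator that is not a cocycle. It therefore says nothing about \emph{pure} minimal algebras, those with $d(V^{\mathrm{even}})=0$ and $d(V^{\mathrm{odd}})\subseteq\Lambda V^{\mathrm{even}}$.

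\begin{question}
Can a pure elliptic minimal algebra have an $\eo$-gap? Can a simply connected compact homogeneous space have one?
\end{question}

\end{document}
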